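\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Bc}{B^{3/2}_{2,\infty}}
\newcommand{\Bz}{\dot B^{0}_{\infty,\infty}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf Finite time blow-up of critical strong solutions\\ to the two-fluid MHD equations in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We construct finite energy solutions of the unforced, viscous and resistive 3D two-fluid MHD equations which become singular at a prescribed time. The initial velocity is zero. The initial magnetic field is bounded, compactly supported and smooth outside one point, and it lies in the critical space $\Bc$, in which the system has a unique local solution. The velocity stays bounded and small up to the singular time. We also show that smooth solutions satisfy no a priori bound in terms of the Serrin norms of the velocity and the $H^{3/2}$ norm of the data. The proof uses a rapidly oscillating uniform magnetic field to select a chain of three-wave interactions, and then generates this field from the initial data.

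\section{Introduction}

This paper deals with singularities of the two-fluid magnetohydrodynamics system in $\R^3$:
\begin{equation}\label{1.1}
\left\{\begin{aligned}
&u_t-\nu\Delta u+u\cdot\na u-b\cdot\na b+\na(p+\tfrac12|b|^2)=0,\\
&b_t-\al\Delta b_t-\eta\Delta b+u\cdot\na b-b\cdot\na u+h\na\times(J\times b)=0,\\
&\na\cdot u=\na\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{aligned}\right.
\end{equation}
Here $u$ is the velocity, $b$ the magnetic field and $J=\na\times b$ the current. The viscosity $\nu$, the resistivity $\eta$, the electron inertia $\al$ and the Hall coefficient $h$ are arbitrary positive constants. The energy $\|u\|_2^2+\|b\|_2^2+\al\|\na b\|_2^2$ does not increase in time.

The system is a model for fast magnetic reconnection. N\'u\~nez \cite{Nun} solved it locally in time in bounded and periodic domains. For the Cauchy problem, Chen and Miao \cite{CM} proved the following.

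\medskip
\noindent{\bf Theorem A.} {\it Solenoidal data in $H^s\times H^{s+1}$, $s\ge3$, give rise to a unique local solution of \eqref{1.1} in the same space. It can be continued past $T$ if}
\begin{equation}\label{1.2}
\int_0^T\big(\|u\|^q_{\dot B^0_{p,\infty}}+\|b\|_{\Bz}\big)dt<\infty,\qquad \frac2q+\frac3p\le1,\quad 3<p\le\infty .
\end{equation}

Two questions are left open in \cite{CM}. The first is whether solutions actually break down. The second is whether the magnetic field can be dropped from \eqref{1.2}. When $\al=h=0$, He and Xin \cite{HX} and Zhou \cite{Zhou} showed that the Serrin condition
\begin{equation}\label{1.3}
u\in L^q(0,T;L^p),\qquad \frac2q+\frac3p\le1,\quad 3<p\le\infty,
\end{equation}
is enough by itself. One might even expect global regularity of $b$, since $-\al\Delta b_t$ is a Voigt term. Such terms yield globally regular models in the absence of the Hall effect \cite{LT}, and they are also used to regularize the Hall-MHD system \cite{GST}.

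The singularities known for related systems are of a different kind. For Hall-MHD they require $\al=\eta=0$ (see \cite{CW}, and \cite{JO} for ill-posedness). The recent constructions from smooth data concern inviscid fluids \cite{ABC}, or viscous fluids with an external force (see \cite{LR} and the references there). We know of no earlier finite energy singularity for the unforced system \eqref{1.1}.

At small scales the velocity decouples and the resistivity reduces to a constant damping. After a change of time, what remains is the case $B=0$ of
\begin{equation}\label{1.4}
\partial_t\curl\beta={\mathbb P}\big((B(t)+\beta)\times\curl\beta\big),\qquad \dv\beta=0 .
\end{equation}
Here ${\mathbb P}$ is the Leray projection and $B(t)\in\R^3$ is a spatially uniform applied field. This equation is invariant under $\beta(t,x)\mapsto\beta(t,\lambda x)$. Hence $L^\infty$, $\dot H^{3/2}$ and $\dot B^{3/2}_{2,\infty}$ are critical spaces, and the energy is supercritical by half a derivative. We call a distributional solution of \eqref{1.1} a {\it critical strong solution} on $[0,T)$ if
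\[
(u,b)\in C([0,T'];L^2\times H^1)\cap L^\infty(0,T';H^1\times\Bc)\qquad\text{for all }T'<T .
\]
Solenoidal data in $H^1\times\Bc$ have a unique local solution in this class (Proposition \ref{P3.1}). Our main result answers both questions for these solutions.

\begin{Theorem}\label{Th1}
Let $T,\ep>0$. There is a solenoidal, compactly supported field $b_0\in L^\infty\cap\Bc$, smooth outside the origin and with $\|b_0\|_{H^1}\le\ep$, with the following property. The critical strong solution of \eqref{1.1} with data $(0,b_0)$ exists on $[0,T)$, the field $b$ is bounded on $[0,T']\times\R^3$ for each $T'<T$, and
\begin{equation}\label{1.5}
\lim_{t\to T}\|b(t)\|_{\Bc}=\infty,\qquad\int_0^T\|b(t)\|_{\Bz}dt=\infty .
\end{equation}
In particular $b$ is unbounded as $t\to T$. On the other hand $u\in C([0,T];B^{3/2}_{2,1})$, with norm at most $\ep$, so that \eqref{1.3} holds for all $p,q$. If compact support is not required, $b_0$ can be taken in $C^\infty(\R^3)$.
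\end{Theorem}

For the smooth solutions of Theorem A we obtain the failure of a priori estimates.

\begin{Theorem}\label{Th2}
Let $T>0$. There are solenoidal fields $b_{0,n}\in C_c^\infty$, bounded in $H^{3/2}\cap L^\infty$ and tending to zero in $H^1$, such that the solutions with data $(0,b_{0,n})$ are smooth on $[0,T]$ and
\[
\sup_{[0,T]}\|u_n\|_{B^{3/2}_{2,1}}\to0,\qquad \int_0^T\|b_n\|_{\Bz}dt\to\infty .
\]
\end{Theorem}

Both theorems rest on a blow-up result for \eqref{1.4} from data of arbitrarily high regularity. Note that the applied field does no work: $\|\curl\beta\|_2$ is conserved for every $B$.

\begin{Theorem}\label{Th3}
Let $s\ge3$ and $T>0$. There are $B\in C^\infty([0,T);\R^3)$ and a solution $\beta\in C([0,T);H^s)$ of \eqref{1.4} such that $\limsup_{t\to T}\|\beta(t)\|_{\dot B^{3/2}_{2,\infty}}=\infty$.
\end{Theorem}

Let us describe the proof. A uniform field multiplies each helical Fourier mode by a phase. If $B$ oscillates rapidly, the nonlinearity is replaced by an average, in which each triad is weighted by a function of the sum of its three unit wave vectors. Concentrating this weight near one point leaves a single three-wave system at each frequency. In this way we run a chain of parametric instabilities, each of which hands almost all the energy of a wave packet to a packet of higher frequency.

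The field $B$ is then supplied by the solution itself. A structure at a very small scale sees all larger scales as a uniform field. By stacking many weak waves at separated scales we can produce any prescribed $B(t)$, at an arbitrarily small cost in $\dot B^{3/2}_{2,\infty}$.

\begin{Remark}
The field $b_0$ of Theorem \ref{Th1} is a sum of infinitely many pieces of comparable critical norm, the $n$-th of which follows the cascade for about $n$ steps. It does not belong to $H^{3/2}$, and in the $C^\infty$ version the pieces escape to spatial infinity. We do not decide whether \eqref{1.1} can blow up from data in $H^s$ with $s>3/2$.
\end{Remark}

\begin{Remark}
Blow-up for an averaged nonlinearity through a designed chain of interactions is an idea of Tao \cite{Tao}. Here the average is produced by the equation itself. We also use the helical triad analysis of Waleffe \cite{Wal}, the selection of triads by a fast rotation \cite{BMN}, and the relaxation of fast controls \cite{AS}. The amplification of tiny seeds at successive scales follows C\'ordoba and Mart\'{\i}nez-Zoroa \cite{CMZ}, and the gluing of pieces at separated scales is in the spirit of Bourgain and Li \cite{BL}. Lemma \ref{LA3} adapts the approximation method of Enciso and Peralta-Salas \cite{EP}. For blow-up in a scale invariant well-posedness class by a different mechanism, see Elgindi and Jeong \cite{EJ}.
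\end{Remark}

\noindent{\bf Notation:} $C$ and $c$ are positive constants which may change from line to line, and $\lesssim$, $\approx$ have their usual meaning. We write $f(x)=\int e^{ix\cdot\xi}\hat f(\xi)d\xi$ and $\langle\xi\rangle=1+|\xi|$. Vector fields in physical space are real.

\section{Preliminaries}

Let $\Delta_j$, $S_j$ be the homogeneous Littlewood--Paley operators, with radial symbols \cite{BCD}. Put
\[
[f]=\sup_j2^{3j/2}\|\Delta_jf\|_2,\qquad\|f\|_X=\|f\|_2+\sum_j2^{3j/2}\|\Delta_jf\|_2 .
\]
Thus $\|f\|_{\Bc}\approx\|f\|_2+[f]$ and $X=B^{3/2}_{2,1}$. The space $X$ is an algebra contained in $H^{3/2}$. Its elements are continuous and vanish at infinity, and bounded Fourier multipliers act boundedly on it. Solenoidal $C_c^\infty$ fields are dense among the solenoidal fields of $X$. For a fixed $s\ge3$ we also use
\[
\|f\|_Z=\operatorname{ess\,sup}\langle\xi\rangle^{s+2}|\hat f(\xi)|,\qquad\|f\|_{PM}=\operatorname{ess\,sup}|\xi|^3|\hat f(\xi)| .
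\]
Then $Z\subset H^s\subset X$, and $\langle\cdot\rangle^{-s-2}*\langle\cdot\rangle^{-s-2}\lesssim\langle\cdot\rangle^{-s-2}$.

The systems \eqref{1.1} and \eqref{1.4} can be written as
\begin{gather}
u_t-\nu\Delta u={\mathbb P}\dv(b\otimes b-u\otimes u),\quad
b_t=(1-\al\Delta)^{-1}\big(\eta\Delta b+\curl(u\times b)-h\curl\dv(b\otimes b)\big),\label{2.1}\\
\beta_t=N(\beta,\beta)+2N(B,\beta),\qquad N(f,g)=-\tfrac12(-\Delta)^{-1}\curl\dv(f\otimes g+g\otimes f).\label{2.2}
\end{gather}
All multipliers in the equations for $b$ and $\beta$ are bounded, and $\|\na e^{\nu t\Delta}f\|_X\lesssim t^{-1/2}\|f\|_X$. So the contraction principle and Gronwall's lemma give local existence and uniqueness in $X$, together with the following stability property.

\begin{Lemma}\label{L2.1}
Suppose that a pair bounded by $K$ in $C([0,T];X\times X)$ satisfies the integral form of \eqref{2.1}, for given data, up to an error of size $\delta\le\delta_0(K,T)$ in that space. Then the solution with these data exists on $[0,T]$ and differs from the pair by at most $C(K,T)\delta$. The same holds for \eqref{2.2} when $|B|\le K$.
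\end{Lemma}

\begin{Lemma}\label{L2.2}
Let $f^\lambda(x)=f(\lambda(x-x_0))$ with $\lambda=2^j\to\infty$. Then $\|f^\lambda\|_X\le\|f\|_X$ and $[f^\lambda]=[f]$. Moreover, uniformly for $F,f$ in compact subsets of $X$:

$(i)$ $\|f^\lambda\|_{H^1}\to0$ and $\|(F-F(x_0))f^\lambda\|_X\to0$;

$(ii)$ $\|m(D)f^\lambda\|_X\to0$ if the symbol $m$ is bounded and tends to zero at infinity;

$(iii)$ $[F+f^\lambda]\to\max([F],[f])$, $\ \|F+f^\lambda\|^2_{\dot H^{3/2}}\to\|F\|^2_{\dot H^{3/2}}+\|f\|^2_{\dot H^{3/2}}$, and
\[
\|F+f^\lambda\|_\infty\to\max(\|F\|_\infty,\|F(x_0)+f\|_\infty);
\]

$(iv)$ the product of two such dilates with distinct centres tends to zero in $X$.
\end{Lemma}

\noindent{\it Proof:} By density we may take the functions in $C_c^\infty$, or their Fourier transforms in $C_c^\infty(\R^3\setminus\{0\})$. In the first case $(F-F(x_0))f^\lambda=\lambda^{-1}(G_\lambda)^\lambda$ with $G_\lambda$ bounded in $C_c^\infty$. This gives $(i)$, and $(iv)$ and the limit in $L^\infty$ are clear. In the second case the spectrum of $f^\lambda$ escapes to infinity, which gives the rest. \qed

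\medskip
We turn to the action of the uniform field. With $\omega=\xi/|\xi|$, the helical projections are $H_\pm(\xi)=\frac12(I-\omega\otimes\omega\pm i\omega\times)$, and $\curl$ acts on their ranges as $\pm|\xi|$. The operator $2N(B,\cdot)$ acts there as $\mp iB\cdot\omega$. For $\Theta\in\R^3$ let $T_\Theta$ be the multiplier
\[
e^{-i\Theta\cdot\omega}H_++e^{i\Theta\cdot\omega}H_- .
\]
On solenoidal fields it preserves $[\,\cdot\,]$ and the norms of $X$ and $Z$, and it depends continuously on $\Theta$ in operator norm. If $\Theta(t)=\int_0^tB$ and $\beta=T_{\Theta(t)}\gamma$, then \eqref{2.2} becomes
\begin{equation}\label{2.3}
\gamma_t=N_{\Theta(t)}(\gamma,\gamma),\qquad N_\Theta(f,g)=T_{-\Theta}N(T_\Theta f,T_\Theta g).
\end{equation}
For a compactly supported probability measure $\mu$ on $\R^3$ put
\[
N_\mu=\int N_\Theta\,d\mu(\Theta),\qquad\chi(v)=\int e^{-i\Theta\cdot v}d\mu(\Theta).
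\]

\begin{Lemma}\label{L2.3}
Given $\mu$, a compact interval $I$ and $K,\ep>0$, there is a function $\Theta:I\to\R^3$, smooth and vanishing near the endpoints, with the following property. If $\gamma_t=N_\mu(\gamma,\gamma)$ and $\|\gamma\|_Z\le K$ on $I$, then the solution of \eqref{2.3} which agrees with $\gamma$ at a chosen endpoint exists on $I$ and stays within $\ep$ of $\gamma$ in $Z$.
\end{Lemma}

\noindent{\it Proof:} Approximate $\mu$ by a finite sum of point masses. Let $\Theta$ cycle rapidly through these points, staying at each for a time proportional to its mass, and modify it on a set of small measure to make it smooth and zero near the endpoints. Then the primitive $W(t)$ of $N_{\Theta(t)}-N_\mu$ which vanishes at the chosen endpoint is as small as we like, as a bilinear map on $Z$. The function $\gamma+W(\gamma,\gamma)$ solves \eqref{2.3} up to an error $O(K^3\sup\|W\|)$, and Gronwall's lemma applies. \qed

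\medskip
A {\it triad} is a triple with $\xi_1+\xi_2+\xi_3=0$. We put $\kappa_j=|\xi_j|$ and $\omega_j=\xi_j/\kappa_j$, and denote by $\theta_j$ the angle opposite $\xi_j$ in the triangle formed by the three vectors. For solenoidal fields $N(f,g)=\frac12(-\Delta)^{-1}\curl(f\times\curl g+g\times\curl f)$. Therefore
\begin{equation}\label{2.4}
\widehat{N_\mu(f,g)}(-\xi_1)=\sum_{\epsilon_1,\epsilon_2,\epsilon_3=\pm}\int\chi(v)\,\frac{\epsilon_3\kappa_3-\epsilon_2\kappa_2}{2\epsilon_1\kappa_1}\,H_{\epsilon_1}(-\xi_1)\big(H_{\epsilon_2}\hat f(\xi_2)\times H_{\epsilon_3}\hat g(\xi_3)\big)d\xi_2,
\end{equation}
where $v=\epsilon_1\omega_1+\epsilon_2\omega_2+\epsilon_3\omega_3$. By \eqref{2.2}, the integrand is at most $C|\chi(v)||\hat f(\xi_2)||\hat g(\xi_3)|$. Set
\begin{equation}\label{2.5}
D(\xi_2,\xi_3)=8\prod_{j=1}^3\sin\frac{\theta_j}2=\frac{(\kappa_1+\kappa_2-\kappa_3)(\kappa_2+\kappa_3-\kappa_1)(\kappa_3+\kappa_1-\kappa_2)}{\kappa_1\kappa_2\kappa_3}.
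\end{equation}
This function extends continuously by zero to degenerate triangles. It equals $1$ only for equilateral ones, and $D\le8\min(\kappa_2/\kappa_3,\kappa_3/\kappa_2)$. In particular it is uniformly continuous under small relative changes of $\xi_2$ and $\xi_3$.

\begin{Lemma}\label{L2.4}
$(i)$ If the signs $\epsilon_j$ are equal, then $|v|^2=1-D$. Otherwise $|v|\ge1$.

$(ii)$ For fixed $\xi_1$, the map $\xi_2\mapsto\omega_1+\omega_2+\omega_3$ takes almost every value at most twice. The modulus of its Jacobian is
\begin{equation}\label{2.6}
|\kappa_2-\kappa_3|\,(\kappa_2\kappa_3)^{-2}\sin^2\theta_1 .
\end{equation}

$(iii)$ For $0<r<1$,
\[
\|N_\mu(f,g)\|_Z\le C_r\|\chi\|_1\|f\|_{PM}\|g\|_Z+C\sup_{|v|>r}|\chi(v)|\,\|f\|_Z\|g\|_Z .
\]
\end{Lemma}

\noindent{\it Proof:} We have $\omega_2\cdot\omega_3=-\cos\theta_1$, and cyclically. So $(i)$ follows from the identities
\[
\sum_j\cos\theta_j=1+4\prod_j\sin\tfrac{\theta_j}2,\qquad
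\cos\theta_2+\cos\theta_3-\cos\theta_1=4\sin\tfrac{\theta_1}2\cos\tfrac{\theta_2}2\cos\tfrac{\theta_3}2-1 .
\]

The differential of the map in $(ii)$ is $\kappa_2^{-1}(I-\omega_2\otimes\omega_2)-\kappa_3^{-1}(I-\omega_3\otimes\omega_3)$. It has the eigenvalue $\kappa_2^{-1}-\kappa_3^{-1}$ normal to the triad, and the determinant $-\sin^2\theta_1/(\kappa_2\kappa_3)$ in its plane. If the value $v$ is not parallel to $\omega_1$, it determines this plane. The equation $\omega_2+\omega_3=v-\omega_1$ then has at most two solutions, and the directions determine the lengths.

In $(iii)$, the part $|v|>r$ of \eqref{2.4} is bounded by the convolution inequality for the weight of $Z$. Where $|v|\le r$, the signs are equal and $D\ge1-r^2$. Hence all angles are bounded below and all $\kappa_j$ are comparable. We change variables from $\xi_2$ to $v$. The factor $|\kappa_3-\kappa_2|$ in \eqref{2.4} cancels the one in \eqref{2.6}, and $|\kappa_3-\kappa_2|\kappa_1^{-1}d\xi_2\lesssim\kappa_2^3\,dv$. \qed

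\section{Local existence and uniqueness}

The following auxiliary result comes from the commutator argument of \cite{CM}.

\begin{Proposition}\label{P3.1}
Solenoidal data in $H^1\times\Bc$ have a unique critical strong solution on an interval whose length depends only on their norm. If a critical strong solution satisfies $\|u\|_{H^1}+\|b\|_{H^1}\le K$ on $[0,t]$, then
\begin{equation}\label{3.1}
\|b(t)\|_{\Bc}\le C\big(\|b_0\|_{\Bc}+K+K^2t\big)\exp\Big(C\int_0^t\|b\|_{\Bz}dt'\Big).
\end{equation}
\end{Proposition}

\noindent{\bf The proof of the a priori bounds.} Apply $\Delta_j$ to the equation for $b$ and test with $\Delta_jb$. Since $S_{j-1}b\times\Delta_jJ$ is orthogonal to $\Delta_jJ$, we can use Lemma \ref{LA1}. Together with $\|u\times b\|_{\dot H^{1/2}}\lesssim\|u\|_{H^1}\|b\|_{H^1}$, it gives
\begin{equation}\label{3.2}
\frac d{dt}\big(\|\Delta_jb\|_2^2+\al\|\Delta_jJ\|_2^2\big)^{1/2}\lesssim2^{-j/2}\big(\|u\|_{H^1}\|b\|_{H^1}+\|b\|_{\Bz}[b]\big).
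\end{equation}
Gronwall's lemma yields \eqref{3.1}. For smooth solutions, $\|b\cdot\na b\|_2\lesssim\|b\|_{H^{5/4}}^2$ also gives
\[
\frac d{dt}\|\na u\|_2^2\lesssim\|\na u\|_2^6+\|b\|_{\Bc}^4 .
\]
Since $\|b\|_{\Bz}\lesssim[b]$, these inequalities and the energy bound the $H^1\times\Bc$ norm for a time depending only on its initial value.

\medskip
\noindent{\bf The proof of uniqueness and existence.} Let $(\delta u,\delta b)$ be the difference of two solutions $(u,b)$ and $(u',b')$. In its energy identity the Hall term contributes only $h\int(J'\times\delta b)\cdot\delta J$. In Lorentz spaces,
\[
\|J'\times\delta b\|_2\lesssim\|J'\|_{L^{3,\infty}}\|\delta b\|_{L^{6,2}}\lesssim[b']\,\|\delta b\|_{H^1}.
\]
The other terms are at most $C(\|\na u\|_2+\|\na b\|_2)(\|\delta u\|_4^2+\|\delta b\|_4^2)$. After absorbing $\|\na\delta u\|_2$ by the viscosity, we get Lipschitz dependence on the data in $L^2\times H^1$, and hence uniqueness.

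For existence, mollify the data. By the a priori bounds and Theorem A with $(q,p)=(4,6)$, the smooth solutions exist on a common interval. They converge by the estimate for differences. \qed

\section{Blow-up in a uniform applied field}

This section contains the proof of Theorem \ref{Th3}. It has five steps. Throughout, $n\ge n_0$, where $n_0$ is large, and the constants do not depend on $n$ or $n_0$.

\medskip
\noindent{\bf Step 1. The chain of triads.} Put
\[
\Lambda=\frac{21}{20},\qquad a=\frac1{10},\qquad E=\frac{\Lambda(1-a)}{\Lambda-a}=\frac{189}{190}.
\]
We use vectors $k_n,l_n$ with
\[
k_{n+1}=k_n+l_n,\qquad|k_n|=\Lambda^n,\qquad|l_n|=a\Lambda^n .
\]
The triads $(l_n,k_n,-k_{n+1})$ are all similar, with $D=D_0=39/280$. Let $v_n$ be the value of $\omega_1+\omega_2+\omega_3$ for the $n$-th triad, so that $|v_n|^2=1-D_0$. We call the vectors $\pm k_n,\pm l_n$ {\it carriers}. A pair of carriers is {\it resonant of order $n$} if it consists of two of the three vectors of the $n$-th triad, or of its negative.

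Given a small $\ep_0>0$, Lemma \ref{LA2} provides a choice of the triads such that
\begin{itemize}
\item[(a)] the planes of consecutive triads make an angle within $\ep_0$ of $\pi/2$;
\item[(b)] $|v_n\pm v_m|\ge c/m^2$ for $m<n$;
\item[(c)] $1-D\ge c$ for all pairs of carriers, and $|D-D_0|\ge c$ for the nonresonant ones.
\end{itemize}

The three lengths in a triad are distinct. So by \eqref{2.6}, the triads near $(l_n,k_n,-k_{n+1})$ with $\omega_1+\omega_2+\omega_3=v_n$ form an analytic three dimensional manifold ${\cal M}_n$, on which each $\xi_j$ is a coordinate. Let $\Phi_n$ be the map $\xi_2\mapsto-\xi_3$. It is homogeneous of degree one, sends $k_n$ to $k_{n+1}$, and is independent of $n$ up to rotations and dilations.

We compute its differential. Write $\xi=k_n+\Lambda^nx$, where $x_0$ is the component of $x$ along $k_n$, $x_1$ the other component in the plane of the triad, and $x_2$ the normal component. Use the same plane and the scale $\Lambda^{n+1}$ at $k_{n+1}$.

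If the $\omega_j$ turn in the plane with angular velocities $\Omega_j$, then $\sum\Omega_j\omega_j=0$, so $\Omega_j$ is proportional to $\kappa_j$. Normal displacements $d_j$ of the $\xi_j$ satisfy $\sum d_j=\sum d_j/\kappa_j=0$, so $-d_3=Ed_2$. The differential is therefore
\[
(x_0,x_1,x_2)\longmapsto\big(x_0+C_0x_1,\ \Lambda x_1,\ E\Lambda^{-1}x_2\big)
\]
for some constant $C_0$. Define, in the frame of the $n$-th triad,
\[
|x|_n^2=\ep_0^2x_0^2+\Lambda^2E^{-1}x_1^2+x_2^2 .
\]
By (a), the passage to the frame of the next triad exchanges the last two components, up to signs and $O(\ep_0)$. Hence the inverse of the differential has norm at most $E^{-1/2}+C\ep_0$ from $|\cdot|_{n+1}$ to $|\cdot|_n$. Since $0.997E^{-1/2}<0.9997$, we can fix $\ep_0$ so that $0.997(E^{-1/2}+C\ep_0)<0.9998$.

Now put
\begin{equation}\label{4.1}
w_n=0.996^n,\qquad\delta_n=0.997^n,\qquad m_n=0.999^n,\qquad A_n=\Lambda^{n/2}m_n .
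\end{equation}
Then
\begin{equation}\label{4.2}
A_nw_n^3\ge1.01^n .
\end{equation}
Let $\psi:[0,\infty)\to[0,1]$ be of Gevrey class $2$, equal to $1$ on $[0,0.9999]$ and to $0$ on $[1,\infty)$. Set
\[
\psi_n(\xi)=\psi\big(|\Lambda^{-n}(\xi-k_n)|_n/\delta_n\big).
\]
By the bound on the differential, for $n_0$ large,
\begin{equation}\label{4.3}
\psi_n=1\quad\text{on the support of }\psi_{n+1}\circ\Phi_n .
\end{equation}

\medskip
\noindent{\bf Step 2. The averages.} Let
\[
\rho(v)=(2\pi)^{-3}\int e^{-i\Theta\cdot v}\psi(|\Theta|)\,d\Theta,\qquad\rho_w(v)=w^{-3}\rho(v/w).
\]
Then $|\rho(v)|\le Ce^{-c|v|^{1/2}}$. Define probability measures
\[
d\mu_n=2c_n(2\pi)^{-3}\psi(w_n|\Theta|)\big(1+\cos(v_n\cdot\Theta)\big)d\Theta .
\]
The normalizing constants satisfy $c_n\approx w_n^3$, and
\begin{equation}\label{4.4}
\chi_n(v)=c_n\big(2\rho_{w_n}(v)+\rho_{w_n}(v-v_n)+\rho_{w_n}(v+v_n)\big).
\end{equation}
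With $r=(1+|v_n|)/2$ we have
\begin{equation}\label{4.5}
\|\chi_n\|_1\lesssim c_n,\qquad\sup_{|v|>r}|\chi_n|\lesssim\exp(-cw_n^{-1/2}).
\end{equation}
We use $\mu_n$ on $I_n=[t_n,t_{n+1}]$, where $t_{n_0}=0$ and $|I_n|=n^2/(c_nA_n)$. By \eqref{4.2}, $|I_n|\le1$ and $t_n$ tends to a finite limit $T_*$.

\medskip
\noindent{\bf Step 3. An approximate solution.} Near each carrier choose a unit vector $e(\xi)$ in the range of $H_+(\xi)$, with $e(-\xi)=\overline{e(\xi)}$. We take it homogeneous of degree zero and real analytic, with uniform bounds. We look for a field with Fourier transform
\[
|\xi|^{-5/2}y(t,\xi)e(\xi),\qquad y(t,-\xi)=\overline{y(t,\xi)},
\]
supported near the carriers. On ${\cal M}_n$ put $y_j=y(t,\xi_j)$ and
\[
G=e(\xi_1)\cdot\big(e(\xi_2)\times e(\xi_3)\big),\qquad\Gamma=G\,\Big(\frac{\kappa_1}{\sin\theta_1}\Big)^2(\kappa_1\kappa_2\kappa_3)^{-1/2}.
\]
By the law of sines, $\Gamma$ is invariant under cyclic permutations. Up to a phase, $e(\xi_j)=({\bf n}+i\omega_j\times{\bf n})/\sqrt2$, where ${\bf n}$ is the unit normal of the triad. Hence $|G|=2^{-3/2}\sum\sin\theta_j$, and $g:=\Lambda^{-n/2}|\Gamma|\approx1$.

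In \eqref{2.4}, keep only the positive helicity interactions of the resonant pairs of order $n$, and replace $\rho_{w_n}(v\mp v_n)$ by Dirac masses. Each pair occurs in two orders, and the Jacobian is \eqref{2.6}. Since $\kappa_1<\kappa_2<\kappa_3$, we obtain at each point of ${\cal M}_n$
\begin{equation}\label{4.6}
\partial_t\overline{y_1}=c_n\Gamma y_2y_3,\qquad\partial_t\overline{y_2}=-c_n\Gamma y_3y_1,\qquad\partial_t\overline{y_3}=c_n\Gamma y_1y_2 .
\end{equation}
With $\tau=(t_{n+1}-t)/|I_n|\in[0,1]$, this system has the solutions
\begin{equation}\label{4.7}
y_1=m_n\frac{\overline\Gamma}{|\Gamma|}Q\sin\phi,\quad y_2=m_nQ\cos\phi,\quad y_3=m_nQ\sin\phi,\qquad\tan\frac\phi2=P\,e^{-n^2gQ\tau},
\end{equation}
where $P$ and $Q$ are constant in time. We impose
\[
Q\cos\phi=1\ \text{ at }t=t_n,\qquad Q\sin\phi=d:=0.999\,\psi_{n+1}(\Phi_n(\xi_2))\ \text{ at }t=t_{n+1}.
\]
These conditions amount to
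\[
P=\frac d{Q+\sqrt{Q^2-d^2}},\qquad Q=\frac{1+P^2e^{-2n^2gQ}}{1-P^2e^{-2n^2gQ}}.
\]

Let $(d,g)$ range over a small fixed complex neighbourhood of the set of their real values, and $Q$ over a small disc about $1$. Then $|P|\le P_0<1$, and the right side of the last equation is $1+O(e^{-cn^2})$. By Rouch\'e's theorem the equation has a unique solution $Q$, holomorphic in $(d,g)$. So $Q\sin\phi$ and $Q\cos\phi-1$ are holomorphic in $(d,g)$ and bounded uniformly in $n$ and $\tau$. They vanish for $d=0$, and $Q\sin\phi=O(e^{-cn^2})$ at $t=t_n$.

On $I_n$ we define $y_1$ and $y_3$ by \eqref{4.7}, and we set $y_2=m_n(\psi_n(\xi_2)+Q\cos\phi-1)$. By \eqref{4.3} this agrees with \eqref{4.7} where $d\ne0$. Where $d=0$ it is a stationary solution. Thus \eqref{4.6} holds everywhere on ${\cal M}_n$. The profile at $k_n$ starts from $m_n\psi_n$, and the profile at $k_{n+1}$ ends at $m_{n+1}\psi_{n+1}$, so consecutive steps match. We keep the profiles at all other carriers constant on $I_n$, and extend them so that each is continuous in time.

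Call the resulting field $\tilde\gamma(t)$, $0\le t<T_*$. The profiles at $k_m$ and $l_m$ are supported within distance $C\Lambda^m\delta_m$ of their carriers. They are $O(m_m)$ at all times, and $O(e^{-cm^2})$ before they are used. Since $A_n$ is increasing, we have on $I_n$
\begin{equation}\label{4.8}
\|\tilde\gamma\|_{PM}\lesssim A_n,\qquad\|\tilde\gamma\|_Z\le C^n,\qquad[\tilde\gamma(t_n)]\gtrsim A_n\delta_n^{3/2}.
\end{equation}
The last quantity tends to infinity by \eqref{4.2}. Finally, the active profiles are built from $\psi_n$ and $\psi_{n+1}$ by composition with uniformly analytic maps. Therefore, for all multi-indices $\iota$,
\begin{equation}\label{4.9}
|\partial_\xi^\iota y|\le C\big(C\Lambda^{-n}\delta_n^{-1}\big)^{|\iota|}(\iota!)^2\qquad\text{near }\pm l_n,\ \pm k_n,\ \pm k_{n+1},\quad t\in I_n .
\end{equation}

\medskip
\noindent{\bf Step 4. The residual.} We claim that on $I_n$
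\begin{equation}\label{4.10}
\|\tilde\gamma_t-N_{\mu_n}(\tilde\gamma,\tilde\gamma)\|_Z\le\ep_n:=\exp(-1.0004^n).
\end{equation}
Split \eqref{2.4} according to the carriers near $\xi_2$ and $\xi_3$, and according to the three terms of \eqref{4.4}. We first list the cases in which $v$ stays away from the centre of the term considered.

If the output has negative helicity, then $|v|\ge1$ by Lemma \ref{L2.4}. If the pair of carriers is nonresonant, then (c), the uniform continuity of $D$ and $|v|^2=1-D$ keep $v$ at a fixed distance from $0$ and $\pm v_n$. If the pair is resonant of order $m$, then $v$ lies within $C\delta_m$ of $v_m$ or of $-v_m$. For $m\ne n$, (b) shows that its distance from $0$ and $\pm v_n$ is at least $c/n^2$. For $m=n$, it is at a fixed distance from two of these three points. All these contributions together are bounded in $Z$ by
\[
C\exp\big(-c(n^2w_n)^{-1/2}\big)\|\tilde\gamma\|_Z^2 .
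\]

There remain the resonant pairs of order $n$ with the matching term of \eqref{4.4}. By symmetry, assume that this is $\rho_{w_n}(v-v_n)$. Fix the output frequency and take $v$ as variable of integration. The integral becomes $\int\rho_{w_n}(v-v_n)F(v)dv$, where $F$ is supported in $|v-v_n|\le C\delta_n$. By \eqref{4.9},
\[
|\partial^\iota F|\le C^n(C/\delta_n)^{|\iota|}(\iota!)^2,\qquad\text{so that}\qquad|\hat F(\Theta)|\le C^n\delta_n^3e^{-c|\delta_n\Theta|^{1/2}} .
\]
As $\psi=1$ near zero,
\[
\Big|\int\rho_{w_n}(v-v_n)F(v)dv-F(v_n)\Big|=\Big|\int\hat F(\Theta)e^{i\Theta\cdot v_n}\big(\psi(w_n|\Theta|)-1\big)d\Theta\Big|\le C^ne^{-c(\delta_n/w_n)^{1/2}} .
\]
By \eqref{4.6}, the values $F(v_n)$ add up exactly to the Fourier transform of $\tilde\gamma_t$. The weight of $Z$ costs another factor $C^n$. Since $(\delta_n/w_n)^{1/2}\ge1.0005^n$, we obtain \eqref{4.10} for $n_0$ large.

\medskip
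\noindent{\bf Step 5. The exact solution.} Suppose that $\gamma_t=N_{\mu_n}(\gamma,\gamma)$ on $I_n$, and let $z=\gamma-\tilde\gamma$. As long as $\|z\|_Z\le1$, Lemma \ref{L2.4}$(iii)$ together with \eqref{4.5}, \eqref{4.8} and \eqref{4.10} gives
\[
\|z_t\|_Z\le Cc_nA_n\|z\|_Z+\ep_n .
\]
Since $c_nA_n|I_n|=n^2$, we can solve backward from $t_{n+1}$, and
\begin{equation}\label{4.11}
\sup_{I_n}\|z\|_Z\le e^{Cn^2}\big(\|z(t_{n+1})\|_Z+\ep_n\big),
\end{equation}
provided that the right side is at most $1$.

Choose $\Theta$ on $I_n$ by Lemma \ref{L2.3}, with $K=1+\sup_{I_n}\|\tilde\gamma\|_Z$ and tolerance $\ep_n$. This defines $\Theta\in C^\infty([0,T_*))$, vanishing near each $t_n$. Solutions of \eqref{2.3} then satisfy \eqref{4.11} with $2\ep_n$ in place of $\ep_n$. Let $\gamma^L$ solve \eqref{2.3} backward from $\gamma^L(t_L)=\tilde\gamma(t_L)$. By downward induction it exists on $[0,t_L]$, and
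\[
\|\gamma^L-\tilde\gamma\|_Z\le\sum_{m\ge n_0}2\ep_me^{Cm^3}\le\frac12,
\]
once $n_0$ is fixed large enough.

On compact subintervals of $[0,T_*)$, the $\gamma^L$ are bounded and uniformly Lipschitz in $Z$. So a subsequence converges weakly in $H^s$, locally uniformly in time. By Rellich's theorem, $N_\Theta$ is weakly sequentially continuous on $H^s$. Hence the limit $\gamma$ solves \eqref{2.3}, is locally Lipschitz in $Z$, and satisfies $\|\gamma-\tilde\gamma\|_Z\le1/2$.

Put $B=\Theta'$ and $\beta=T_\Theta\gamma$. Then $\beta$ solves \eqref{1.4}, and $[\beta(t_n)]\to\infty$ by \eqref{4.8}. The symmetry $(B,\beta)(t)\mapsto\lambda(B,\beta)(\lambda t)$ turns $T_*$ into any given $T$. This proves Theorem \ref{Th3}. \qed

\medskip
The cascade can be stopped at any stage.

\begin{Proposition}\label{P4.1}
For the pair $(B,\beta)$ just constructed there are times $t_n\uparrow T$ with $[\beta(t_n)]\to\infty$, and solutions $(B_n,\beta_n)\in C([0,T];\R^3\times X)$ of \eqref{1.4} which coincide with $(B,\beta)$ on $[0,t_n]$.
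\end{Proposition}

\noindent{\it Proof:} Let $\mu$ be the probability measure proportional to $\psi(w|\Theta|)d\Theta$, so that $\chi(v)=\rho(v/w)/\rho(0)$. By Lemma \ref{L2.4}$(iii)$, the norm of $N_\mu$ on $Z$ tends to zero with $w$. For small $w$, the solution of $\gamma_t=N_\mu(\gamma,\gamma)$ starting from $\gamma(t_n)$ therefore exists on $[t_n,T]$. Apply Lemma \ref{L2.3} on this interval. \qed

\section{Blow-up for the two-fluid MHD equations}

We first remove the applied field. Then we insert the resulting solutions into \eqref{1.1}.

\begin{Proposition}\label{P5.1}
Let $(B,\beta)\in C([0,T];\R^3\times X)$ solve \eqref{1.4}, and let $\ep>0$. There is a solution $f\in C([0,T];X)$ of $f_t=N(f,f)$ with $f(0)\in C_c^\infty$ such that, for all $t\in[0,T]$,
\begin{gather*}
\big|[f(t)]-[\beta(t)]\big|\le\ep,\qquad\|f(t)\|_\infty\le\|\beta(t)\|_\infty+\max_{[0,t]}|B|+\ep,\\
\|f(0)\|_{\dot H^{3/2}}\le\|\beta(0)\|_{\dot H^{3/2}}+\ep .
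\end{gather*}
\end{Proposition}

\noindent{\it Proof:} We begin with a superposition principle. Suppose that $F_t=N(F,F)$ and that $g$ solves \eqref{2.2} with the applied field $F(t,0)$. Take dilates about $x_0=0$. Then $F+g^\lambda$ solves the equation without applied field up to the error $2N(F-F(t,0),g^\lambda)$. By Lemmas \ref{L2.2}$(i)$ and \ref{L2.1}, there is an exact solution of that equation of the form
\begin{equation}\label{5.1}
F+g^\lambda+o(1)\quad\text{in }C([0,T];X),\qquad\lambda\to\infty .
\end{equation}

By Lemma \ref{L2.1} we may change $B$ slightly in the uniform norm. Polynomial embeddings are $C^1$-dense among curves in $\R^3$, so we may assume that $\Theta(t)=\int_0^tB$ is a polynomial embedding of $[0,T]$. Lemma \ref{LA3} then provides a Lipschitz field $K_0$ on a neighbourhood $U$ of this arc with
\[
K_0(\Theta(t))=(tB(t))' .
\]
For each $\delta>0$ it also provides a solenoidal Schwartz field $\zeta$ such that $K(y):=(T_y\zeta)(0)$ is within $\delta$ of $K_0$ on $U$. The fields $B^\sigma(t)=\sigma B(\sigma t)$, $0\le\sigma\le1$, join $0$ to $B$, and they satisfy
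\begin{equation}\label{5.2}
\partial_\sigma B^\sigma(t)=K_0\Big(\int_0^tB^\sigma\Big).
\end{equation}

Let $M$ be a large integer. We construct solutions $F_0=0,F_1,\dots,F_M$ of the equation without applied field. Given $F_j$, put $B_j(t)=F_j(t,0)$ and $\Theta_j=\int_0^tB_j$. Let $g_j$ solve \eqref{2.2} with the field $B_j$ and the datum $\zeta/M$. The norm of $N_\Theta$ on $X$ is bounded independently of $\Theta$. So \eqref{2.3} shows that $g_j$ exists on $[0,T]$ and
\[
g_j=M^{-1}T_{\Theta_j}\zeta+O(M^{-2})\quad\text{in }C([0,T];X),
\]
with a constant depending only on $\zeta$ and $T$. Let $F_{j+1}$ be the solution \eqref{5.1} built from $F_j$ and $g_j$. We take $\lambda$ so large that the error in \eqref{5.1}, and the errors in the limits of Lemma \ref{L2.2}$(iii)$, are at most $M^{-2}$. Then
\[
B_{j+1}=B_j+M^{-1}K(\Theta_j)+O(M^{-2})\quad\text{in }C([0,T]).
\]
This is Euler's scheme for \eqref{5.2}, with an error $\delta$ in the right side. By the discrete Gronwall lemma, the curves $\Theta_j$ remain in $U$ for small $\delta$ and large $M$, and
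\[
\max_j\sup_t|B_j-B^{j/M}|\le C(\delta+C_\zeta/M).
\]
Here $C$ depends on $T$ and on the Lipschitz constant of $K_0$, but not on $\delta$. Applying Lemma \ref{L2.2}$(iii)$ $M$ times, we also get
\[
[F_M(t)]\le\frac{C_\zeta}M,\qquad\|F_M(t)\|_{\dot H^{3/2}}\le\frac{C_\zeta}{\sqrt M},\qquad\|F_M(t)\|_\infty\le\max_j|B_j(t)|+\frac{C_\zeta}M .
\]

Choose first $\delta$ small and then $M$ large. Then $B_M$ is as close to $B$ as we wish. By Lemma \ref{L2.1}, the solution $g$ of \eqref{2.2} with the field $B_M$ and the datum $\beta(0)$ is close to $\beta$. Let $f$ be the solution \eqref{5.1} built from $F_M$ and $g$. The three bounds follow from Lemma \ref{L2.2}$(iii)$ and $|B^\sigma(t)|\le\max_{[0,t]}|B|$. A last small change of the datum makes it $C_c^\infty$. \qed

\begin{Proposition}\label{P5.2}
Let $(u,b)\in C([0,T];X\times X)$ solve \eqref{1.1}, and let $f\in C([0,T];X)$ solve
\begin{equation}\label{5.3}
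f_t=-\frac\eta\al f+\frac h\al N(f,f).
\end{equation}
For at most four distinct points $x_i$ and rotations $R_i\in SO(3)$, put
\[
V(t,x)=\sum_iR_if\big(t,\lambda R_i^{-1}(x-x_i)\big).
\]
For every $\ep>0$ there is $\delta>0$, independent of the points, with the following property. If $|b(t,x_i)|\le\delta$ for all $t$ and $i$, then for all large dyadic $\lambda$ the solution of \eqref{1.1} with data $(u_0,b_0+V(0))$ exists on $[0,T]$. It lies within $\ep$ of $(u,b+V)$ in $C([0,T];X\times X)$.
\end{Proposition}

\noindent{\it Proof:} The norm of $(u,b+V)$ is bounded independently of $\lambda$ and of the points. By Lemma \ref{L2.1} it suffices to show that its error in \eqref{2.1} is $O(\delta)+o(1)$. Each term of $V$ solves \eqref{5.3}. By Lemma \ref{L2.2}$(i)$ and $(iv)$, each of $u\times V$, $b\otimes V$ and $V\otimes V$ is, up to $o(1)$ in $X$, a sum of dilates of functions ranging over compact subsets of $X$.

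In the equation for $b$, the symbols of
\[
(1-\al\Delta)^{-1}\Delta+\al^{-1},\qquad(1-\al\Delta)^{-1}\curl,\qquad\big((1-\al\Delta)^{-1}-(-\al\Delta)^{-1}\big)\curl\dv
\]
are bounded and tend to zero at infinity. The corresponding errors are $o(1)$ by Lemma \ref{L2.2}$(ii)$. The only other error comes from $b\otimes V+V\otimes b$ in the Hall term, and it is $O(\delta)+o(1)$.

In the equation for $u$, the error is
\[
\int_0^te^{\nu(t-t')\Delta}{\mathbb P}\dv(b\otimes V+V\otimes b+V\otimes V)\,dt' .
\]
For any $\sigma>0$, the part $t-t'<\sigma$ is $O(\sqrt\sigma)$, and the rest is $o(1)$ by Lemma \ref{L2.2}$(ii)$. \qed

\medskip
Let $\tau(t)=\frac h\al\int_0^te^{-\eta t'/\al}dt'$. If $\tilde f$ solves $\tilde f_\tau=N(\tilde f,\tilde f)$, then $e^{-\eta t/\al}\tilde f(\tau(t))$ solves \eqref{5.3}. Apply Proposition \ref{P4.1} on $[0,\tau(T)]$, and then Proposition \ref{P5.1} with $\ep=1$. We obtain solutions $f_n\in C([0,T];X)$ of \eqref{5.3}, with $f_n(0)\in C_c^\infty$, and times $T_n\uparrow T$ such that
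\begin{gather}
\sup_n\Big(\|f_n(0)\|_{\dot H^{3/2}}+\sup_{t\le T'}\big([f_n(t)]+\|f_n(t)\|_\infty\big)\Big)<\infty\quad\text{for all }T'<T,\label{5.4}\\
[f_n(T_n)]\to\infty .\label{5.5}
\end{gather}

\medskip
\noindent{\bf The proof of Theorem \ref{Th2}.} Apply Proposition \ref{P5.2} with $(u,b)=0$, one point, $f=f_n$ and $\ep=1/n$. Take $\lambda$ so large that also $\sup_t\|V\|_{H^1}\le1/n$, and put $b_{0,n}=V(0)$. These data are bounded in $H^{3/2}\cap L^\infty$ by \eqref{5.4}. Each solution is bounded on $[0,T]\times\R^3$, and hence smooth by Theorem A. Finally $[b_n(T_n)]\to\infty$ by \eqref{5.5}, so \eqref{3.1} forces $\int_0^T\|b_n\|_{\Bz}dt\to\infty$. \qed

\medskip
\noindent{\bf The proof of Theorem \ref{Th1}.} Let ${\cal G}$ be the group of the four diagonal rotations. It acts on vector fields by $f\mapsto Rf(R^{-1}\cdot)$ and preserves \eqref{1.1}. A continuous ${\cal G}$-invariant field vanishes at the origin. We construct ${\cal G}$-invariant solutions $(u^n,b^n)\in C([0,T];X\times X)$, starting from $(u^0,b^0)=0$.

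Suppose that $(u^{n-1},b^{n-1})$ is given. Since $b^{n-1}(t,0)=0$, this field is uniformly small in $t$ near the origin. Choose $x_n$ with nonzero coordinates and with $|x_n|<|x_{n-1}|/4$ (take $|x_0|=1$), so close to the origin that Proposition \ref{P5.2} applies at the points $Rx_n$, $R\in{\cal G}$, with $f=f_n$ and tolerance $\ep2^{-n}$. Put
\[
V_n(t,x)=\sum_{R\in{\cal G}}Rf_n\big(t,\lambda_n(R^{-1}x-x_n)\big),
\]
and let $(u^n,b^n)$ be the solution with data $(0,b^{n-1}(0)+V_n(0))$. It is ${\cal G}$-invariant by uniqueness. The set $\{f_n(t):0\le t\le T\}$ is compact in $X$. So for large $\lambda_n$ the following properties hold for all $t\in[0,T]$:
\begin{itemize}
\item[(1)] $\|u^n-u^{n-1}\|_X$, $\|b^n-b^{n-1}-V_n\|_X$ and $\|V_n\|_{H^1}$ are at most $\ep2^{-n}$;
\item[(2)] outside the shell $\{|x_n|/2<|x|<2|x_n|\}$ we have $V_n(0)=0$ and $|V_n(t)|\le2^{-n}$;
\item[(3)] $2^{3j/2}\|\Delta_jV_n(t)\|_2\le2^{-n}$ for $j$ outside a finite set ${\cal J}_n$, disjoint from ${\cal J}_1,\dots,{\cal J}_{n-1}$;
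\item[(4)] $[V_n(T_n)]\ge[f_n(T_n)]$.
\end{itemize}
For (4), note that the dyadic blocks of the four terms of $V_n$ become orthogonal as $\lambda_n\to\infty$.

By (1), $(u^n,b^n)$ converges in $C([0,T];X\times H^1)$ to a distributional solution $(u,b)$ of \eqref{1.1}, with
\[
\sup_{[0,T]}\|u\|_X\le\ep,\qquad\sup_{[0,T]}\Big\|b-\sum_nV_n\Big\|_X\le\ep,\qquad b_0=\sum_nV_n(0).
\]
The shells in (2) are disjoint and shrink to the origin. So $b_0$ is compactly supported and smooth outside the origin, and $\|b_0\|_{H^1}\le\ep$. By (2) and (3),
\[
\|b(t)\|_\infty\le4\sup_n\|f_n(t)\|_\infty+C,\qquad[b(t)]\le4\sup_n[f_n(t)]+C .
\]
In view of \eqref{5.4}, $b$ is bounded in $L^\infty\cap\Bc$ on each $[0,T']$ with $T'<T$. Thus $(u,b)$ is the critical strong solution on $[0,T)$.

On the other hand, (3), (4) and \eqref{5.5} give
\[
[b(T_n)]\ge[f_n(T_n)]-C\to\infty .
\]
The existence time in Proposition \ref{P3.1} depends only on the norm of the data, and $u$ is bounded in $H^1$. So $\|b(t)\|_{\Bc}$ cannot stay bounded along any sequence $t\to T$. This is the first statement of \eqref{1.5}, and the second follows from \eqref{3.1}.

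To obtain $b_0\in C^\infty(\R^3)$, choose instead $|x_n|>4|x_{n-1}|$. This is possible because $b^{n-1}$ vanishes at infinity, uniformly in $t$. The rest of the argument is unchanged. \qed

\section{Appendix}

We prove here the three lemmas which were postponed.

\begin{Lemma}\label{LA1}
If $b\in\Bc$ and $J=\curl b$, then
\[
\|\Delta_j(b\times J)-S_{j-1}b\times\Delta_jJ\|_2\lesssim2^{-j/2}\|b\|_{\Bz}[b].
\]
\end{Lemma}

\noindent{\it Proof:} By Bony's decomposition, the expression is a sum of the terms
\[
[\Delta_j,S_{k-1}b\times]\Delta_kJ,\qquad(S_{k-1}b-S_{j-1}b)\times\Delta_j\Delta_kJ,\qquad\Delta_j(\Delta_kb\times S_{k-1}J)
\]
with $|k-j|\le4$, and of the terms $\Delta_j(\Delta_kb\times\Delta_{k'}J)$ with $k\ge j-3$ and $|k-k'|\le1$. We have $\|\na S_kb\|_\infty\lesssim2^k\|b\|_{\Bz}$, and the commutator gains a factor $2^{-j}$. So each term is $O(2^{-k/2}\|b\|_{\Bz}[b])$ in $L^2$, and we sum over $k$. \qed

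\begin{Lemma}\label{LA2}
For every $\ep_0>0$, the triads $(l_n,k_n,-k_{n+1})$, $n\ge1$, can be chosen so that {\rm(a)}, {\rm(b)} and {\rm(c)} of Section 4 hold.
\end{Lemma}

\noindent{\it Proof:} The number $a$ is not a power of $\Lambda$. So two carriers are either equal up to sign, in which case $D=0$, or the ratio of their lengths is bounded away from $1$. Hence $1-D\ge c$.

The other nonresonant pairs inside one triad are $(l_n,-k_n)$, $(l_n,k_{n+1})$, $(k_n,k_{n+1})$ and their negatives. By \eqref{2.5} they have $D=0.159\ldots$, $0.119\ldots$ and $0.003\ldots$, whereas $D_0=0.139\ldots$. There is also an integer $L$ such that $D\le D_0/2$ for all pairs whose indices differ by at least $L$.

For the remaining pairs only finitely many ratios of lengths occur. For each ratio, $D=D_0$ is a cubic equation for the third side. Let ${\cal F}$ be the finite set consisting of $\pm1$ and of the cosines of the angles between the two vectors at which $D=D_0$, taken with both signs.

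Once the earlier triads are chosen, the $n$-th one is determined by an angle $\vartheta$ of rotation about $k_n$. Condition (a) leaves an interval of length $\ep_0$ for $\vartheta$. Fix a small $\delta>0$. Assume inductively that
\[
|\cos\angle(p,k_n)|\le1-\delta^2\qquad\text{for }p\in\{k_m,l_m:\ n-L\le m<n\}.
\]
For such $p$, and for $p'=l_n$ or $p'=k_{n+1}$, we have $\cos\angle(p,p')=C_1+C_2\cos(\vartheta-\vartheta_0)$ with $C_2\gtrsim\delta$. Hence the set of $\vartheta$ for which one of these cosines lies within $\delta^2$ of ${\cal F}$ has measure $O(\delta^{1/2})$.

The vector $v_n$ is not parallel to $k_n$, because $|l_n|\ne|k_{n+1}|$. So it moves on a circle of fixed positive radius as $\vartheta$ varies. The set of $\vartheta$ for which $|v_n\pm v_m|<\delta/m^2$ for some $m<n$ therefore has measure $O(\delta)$.

If $\delta$ is small, some $\vartheta$ allowed by (a) avoids both sets. This choice gives (b) and (c). It also propagates the induction hypothesis, because $\pm1\in{\cal F}$ and the angles inside a triad are fixed. \qed

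\medskip
The last lemma uses the Lax--Malgrange theorem \cite{Lax,Mal} in the following form. Let $S\subset\R^3$ be compact with connected complement. Then every solution of $\Delta\Psi+\Psi=0$ near $S$ is a uniform limit on $S$ of solutions defined on all of $\R^3$.

\begin{Lemma}\label{LA3}
Let $\Theta,F:[0,T]\to\R^3$ be polynomial maps, with $\Theta$ an embedding. There are a neighbourhood $U$ of $\Theta([0,T])$ and a Lipschitz field $K_0$ on $U$ with $K_0\circ\Theta=F$, such that $K_0$ is a uniform limit on $U$ of fields $y\mapsto(T_y\zeta)(0)$, with $\zeta$ solenoidal and Schwartz.
\end{Lemma}

\noindent{\it Proof:} Let ${\cal L}=1-\curl+\na\dv$. Choose a unit vector ${\bf e}$ which is nowhere parallel to $\Theta'$. For small $|r|$, and $t$ near $[0,T]$, the points $\Theta(t)+r{\bf e}$ form an embedded analytic surface $\Sigma$. Its unit normal ${\bf n}$ depends only on $t$. Let ${\bf a}$ be an analytic tangent field on $\Sigma$. The Cauchy--Kovalevskaya theorem gives a vector field $\Psi$ near the arc with
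\[
\Delta\Psi+\Psi=0,\qquad\Psi|_\Sigma=0,\qquad\partial_{\bf n}\Psi|_\Sigma={\bf a}.
\]

Let $d$ be the signed distance to $\Sigma$, and extend ${\bf a}$ as a constant along the normals. The equation gives $\Psi=d\,{\bf a}-\frac12d^2(\Delta d)\,{\bf a}+O(d^3)$. Since ${\bf a}\cdot\na d=0$, we get $\dv\Psi=d\,\dv_\Sigma{\bf a}+O(d^2)$. Therefore
\[
{\cal L}\Psi=-{\bf n}\times{\bf a}+(\dv_\Sigma{\bf a})\,{\bf n}\qquad\text{on }\Sigma .
\]
Take ${\bf a}={\bf n}\times F(t)+r\,q(t)\,{\bf e}$. On the arc, the tangential part of ${\cal L}\Psi$ is that of $F$. The second term adds $q(t)$ to $\dv_\Sigma{\bf a}$ there, so we can choose $q$ to match the normal part as well. Put $K_0={\cal L}\Psi$.

A thin closed tube around the arc has connected complement. On it, $\Psi$ is a uniform limit of entire real solutions of the Helmholtz equation. Truncating their Fourier--Bessel series, we may take these of the form
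\[
\Psi_1(y)=\int_{S^2}e^{-iy\cdot\omega}g(\omega)\,d\omega,\qquad g\text{ polynomial},\quad g(-\omega)=\overline{g(\omega)}.
\]
By interior estimates, the convergence holds in $C^2$ on a thinner tube $U$. Finally,
\[
{\cal L}\Psi_1(y)=2\int_{S^2}e^{-iy\cdot\omega}H_+(\omega)g(\omega)\,d\omega=(T_y\zeta)(0),
\]
where $\hat\zeta(\xi)=2m(|\xi|)H_+(\omega)g(\omega)$ and $m\in C_c^\infty(0,\infty)$ is real with $\int m(r)r^2dr=1$. \qed

\end{document}
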